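\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\arccot}{arccot}
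\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Imag}{Im}

\title{Discriminant coamoebas through parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 A theorem of Nilsson and Passare says that the coamoeba of a reduced
 $A$-discriminant in two variables, together with a zonotope, covers the torus
 evenly, the number of sheets being the normalized volume of $A$.
 Passare and Sottile extended it to every spanning multiset of vectors in
 $\Z^2$ with sum zero.
 We give a short proof in that generality.
 One formula expresses both the coamoeba and the zonotope as signed sums of
 parallelograms.
 When the sums are added, the parallelograms either cancel or fit together in
 fours to form tori.
\end{abstract}

\maketitle

\section*{Introduction}

Mellin-Barnes integrals represent $A$-hypergeometric functions on domains that
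are defined by conditions on the arguments of the variables~\cite{Nilsson}.
When enough of them converge at once, they can be used to compute
monodromy~\cite{Beukers}.
This leads one to compare the zonotope that governs their convergence with the
coamoeba, or set of arguments, of the $A$-discriminant.

Suppose that $A$ consists of $n{+}3$ points that affinely generate $\Z^n$, so
that its Gale dual $B$ lies in $\Z^2$.
The reduced $A$-discriminant is a plane curve $D_B$, for which $B$ provides the
Horn-Kapranov parametrization~\cite{K91}.
Counted with multiplicities, its coamoeba is a chain $\overline{\calA_B}$ in the
torus $\T^2=(\R/2\pi\Z)^2$, and so is the image of the zonotope
$Z_B=\sum_{\bb\in B}[0,\pi]\bb$.
Both chains are defined for any $B$ as in the following statement.

\begin{itheorem}\label{T:main}
 Let $B=\{\bb_1,\dotsc,\bb_{N+1}\}\subset\Z^2$ be a multiset that spans $\R^2$
 and has sum zero.
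 Then $\overline{\calA_B}+Z_B$ is a cycle, and it equals $d_B[\T^2]$.
\end{itheorem}

The integer $d_B$ is the sum of $|\det(\bb_i,\bb_j)|$ over the pairs $i<j$ whose
cone contains a fixed generic vector.
It equals $n!\vol(A)$ when $B$ is Gale dual to $A$.

Nilsson and Passare~\cite{NP10} proved this for Gale duals.
They order $B$ by slope, find the boundary of the coamoeba by following an
indented contour, match it with the boundary of $Z_B$, and compute the two
areas.
Passare and Sottile~\cite{PS13} proved the general statement.
They close up the coamoeba of a line in $\P^N$ with a piecewise linear chain,
determine the class of the resulting cycle from twelve planar cases, and push it
forward to $\T^2$, relying on~\cite{NP10} for the local behavior of the argument
map.
In higher dimensions, Forsg{\aa}rd~\cite{F21} extended the description of the
coamoeba to sets $A$ that define toric curves, and Nisse and
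Sottile~\cite{NS24} studied its phase limit set.

Our proof starts from the observation that the coamoeba and the zonotope are
parametrized by members of one family of maps,
\[
  \R^2\ni x\ \longmapsto\
  \sum_k \arg\bigl(\langle\bb_k,x\rangle+c_k\bigr)\,\bb_k\,,
  \qquad c_k\in\C\smallsetminus\R\,.
\]
The chain swept out by such a map depends only on the signs of the
$\Imag c_k$.
Letting the $c_k$ approach generic real numbers breaks it into parallelograms,
one for each independent pair of vectors in $B$, and Theorem~\ref{T:main} can
then be read off one pair at a time.
The argument needs no ordering of $B$, no boundary chains, no homology
computation, and no separate construction for parallel vectors.
Its tools are Stokes's theorem and change of variables.

Section~\ref{S:chains} defines the two chains.
Section~\ref{S:plane} proves the parallelogram formula, and
Section~\ref{S:cover} deduces Theorem~\ref{T:main} from it.
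Our route bypasses the cycle in $\T^N$ of~\cite{PS13}.
As its class is of independent interest, we compute it in Section~\ref{S:line},
which is not used elsewhere.\medskip

\noindent{\bf Remark.}
The reduction to pairs of vectors is suggested by the coordinate projections
in~\cite{PS13} and the area formulas in~\cite{NP10}.
When all signs are positive, our formula is the classical tiling of a zonotope
dual to a generic line arrangement~\cite{Shephard}, \cite[Lecture~7]{Ziegler}.
For mixed signs one may think of it as a tiling of a virtual polytope in the
sense of~\cite{PK}.
The proof of Lemma~\ref{L:zonotope} is the convexity argument familiar from
moment maps~\cite[\S4.2]{Fulton}.

\section{Chains in the two-dimensional torus}\label{S:chains}

Fix $B$ as in Theorem~\ref{T:main}.
Zero vectors affect none of the objects below, so we discard them.
Write $\bb_i\wedge\bb_j$ for $\det(\bb_i,\bb_j)$.

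Let $\Gamma\subset\T^2$ be the image of $\bigcup_k(\pi\Z^2+\R\bb_k)$.
It is a finite union of circles, which cut $\T^2$ into open polygons that we
call {\sl regions}.
Our chains are integer combinations of the closures of the regions, each with
the standard orientation.
A chain is thus given by its multiplicity on each region, and the fundamental
cycle $[\T^2]$ has multiplicity $1$ everywhere.

The edges of $Z_B$ map into $\Gamma$.
Hence the number $\mu_Z(\theta)$ of points of $Z_B$ lying over $\theta\in\T^2$
is constant on each region.
These are the multiplicities of the {\sl zonotope chain}, also written $Z_B$.
Since $\sum_k\bb_k=0$, we have $-\sum_k t_k\bb_k=\sum_k(\pi-t_k)\bb_k$, and so
$-Z_B=Z_B$.

The Horn-Kapranov map $\Psi_B$ sends $[z]\in\P^1$ to the point with coordinates
$\prod_k\langle\bb_k,z\rangle^{\bb_{k,1}}$ and
$\prod_k\langle\bb_k,z\rangle^{\bb_{k,2}}$.
Where no $\langle\bb_k,z\rangle$ vanishes, its argument is
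\[
  \psi[z]\ :=\ \Arg\Psi_B[z]\ =\
  \sum_k\arg\langle\bb_k,z\rangle\,\bb_k\ \in\ \T^2\,.
\]
The {\sl coamoeba chain} $\overline{\calA_B}$ is the image of $\psi$ counted
with multiplicity.
That is, its multiplicity $\mu_\calA$ on a region is the number of preimages of
a regular value of $\psi$ in that region.
Lemma~\ref{L:coamoeba} will show that this is well defined.

A {\sl test function} is a smooth function $f$ on $\T^2$ whose support is
disjoint from $\Gamma$.
We also view $f$ as a periodic function on $\R^2$.
A chain with multiplicity $\mu$ is determined by the integrals
$\int_{\T^2}\mu f$, taken with respect to $d\theta_1\,d\theta_2$.

We use change of variables in the form of the degree
formula~\cite[Ch.~8]{Spivak}.
If $F\colon U\to V$ is a proper smooth map of oriented surfaces and $V$ is
connected, then all regular values have the same signed number $\deg F$ of
preimages, and $\int_U F^*\omega=\deg F\int_V\omega$ for every compactly
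supported $2$-form $\omega$ on $V$.

\section{Argument maps and parallelograms}\label{S:plane}

For $c\in(\C\smallsetminus\R)^{N+1}$ and $x\in\R^2$, set
\[
  \alpha_k(x)\ :=\ \arg\bigl(\langle\bb_k,x\rangle+c_k\bigr)\in(-\pi,\pi)
  \qquad\mbox{and}\qquad
  F_c(x)\ :=\ \sum_k\alpha_k(x)\,\bb_k\,.
\]
We regard the smooth map $F_c$ as taking values in $\R^2$ or in $\T^2$, as
needed.
For a test function $f$, put
\[
  I_c(f)\ :=\ \int_{\R^2}F_c^*(f\,d\theta_1\wedge d\theta_2)\,.
\]
The integrand has compact support, by the following lemma.

\begin{lemma}\label{L:proper}
 If $K\subset\T^2\smallsetminus\Gamma$ and
 $C\subset(\C\smallsetminus\R)^{N+1}$ are compact, then so is the set of
 $(x,c)\in\R^2\times C$ with $F_c(x)\in K$.
\end{lemma}

\begin{proof}
 The set is closed.
 If it were unbounded, it would contain a sequence along which
 $\|x\|\to\infty$ and $x/\|x\|$ converges to a unit vector $u$.
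 When $\langle\bb_k,u\rangle\neq0$, the angle $\alpha_k$ tends to $0$ or $\pi$
 modulo $2\pi$.
 The remaining $\bb_k$, if any, all lie on the line $u^\perp$.
 So the distance from $F_c(x)$ to $\Gamma$ tends to zero, which is impossible
 for points of $K$.
\end{proof}

\begin{definition}
 Fix real numbers $r_1,\dotsc,r_{N+1}$ such that no three of the lines
 $\langle\bb_k,x\rangle+r_k=0$ share a point; a generic choice will do.
 When $\bb_i\wedge\bb_j\neq0$, let $x_{ij}$ be the point where the $i$th and
 $j$th lines meet, and let $p_{ij}$ be the sum of the vectors $\pi\bb_k$ for
 which $\langle\bb_k,x_{ij}\rangle+r_k<0$.
 For signs $\sigma,\tau\in\{\pm1\}$, define the parallelogram
 \[
   P_{ij}^{\sigma,\tau}\ :=\
   p_{ij}+[0,\pi]\,\sigma\bb_i+[0,\pi]\,\tau\bb_j\ \subset\ \R^2\,.
 \]
 We write $P_{ij}^{\sigma,\tau}(f)$ for the integral of $f$ over it with respect
 to area, and set $P_{ij}^{\sigma,\tau}(f):=0$ when $\bb_i\wedge\bb_j=0$.
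\end{definition}

The four parallelograms of a pair fit together to form
$p_{ij}+[-\pi,\pi]\bb_i+[-\pi,\pi]\bb_j$.
This is a fundamental domain for the lattice generated by $2\pi\bb_i$ and
$2\pi\bb_j$, which has index $|\bb_i\wedge\bb_j|$ in $2\pi\Z^2$.
Therefore
\begin{equation}\label{Eq:four}
  \sum_{\sigma,\tau}P_{ij}^{\sigma,\tau}(f)\ =\
  |\bb_i\wedge\bb_j|\int_{\T^2}f\,.
\end{equation}

\begin{theorem}\label{T:tiles}
 Let $\ep_k$ be the sign of $\Imag c_k$.
 For every test function $f$,
 \[
   I_c(f)\ =\ \sum_{i<j}\ep_i\ep_j\,P_{ij}^{\ep_i,\ep_j}(f)\,.
 \]
\end{theorem}

\begin{example}
 Let $B=\{(1,0),(0,1),(-1,-1)\}$ and $r=(0,0,1)$, so that every $p_{ij}$ is the
 origin.
 For the signs $(+,+,+)$, the three parallelograms tile the hexagon $Z_B$.
 For the signs $(+,+,-)$, two parallelograms are subtracted from the square
 $[0,\pi]^2$, and each cancels half of it.
 What remains, with multiplicity $-1$, is the triangle with vertices $(\pi,0)$,
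 $(\pi,\pi)$, $(2\pi,\pi)$ and its reflection in the diagonal.
 These two triangles form the closed coamoeba of the line $1+z_1+z_2=0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:tiles}]
 The parameters $c$ with given signs form a convex set.
 A segment in this set gives a smooth homotopy $\R^2\times[0,1]\to\T^2$.
 The pullback of $f\,d\theta_1\wedge d\theta_2$ under the homotopy is closed,
 and it has compact support by Lemma~\ref{L:proper}.
 By Stokes's theorem, $I_c(f)$ depends only on the signs.
 We may therefore take $c_k=r_k+\ii\,\delta\ep_k$ and let $\delta\to0^+$.

 Expanding $F_c^*(d\theta_1\wedge d\theta_2)$ gives
 \[
   I_c(f)\ =\ \sum_{i<j}\,(\bb_i\wedge\bb_j)
     \int_{\R^2}f(F_c)\;d\alpha_i\wedge d\alpha_j\,.
 \]
 In a term with $\bb_i\wedge\bb_j\neq0$, use $s=\ep_i\alpha_i$ and
 $t=\ep_j\alpha_j$ as coordinates.
 They are related to $x$ by
 \begin{equation}\label{Eq:cot}
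   \langle\bb_i,x\rangle+r_i\ =\ \delta\cot s\,,\qquad
   \langle\bb_j,x\rangle+r_j\ =\ \delta\cot t\,.
 \end{equation}
 Thus $x\mapsto(s,t)$ is a diffeomorphism $\R^2\to(0,\pi)^2$ whose Jacobian has
 the sign of $\bb_i\wedge\bb_j$, and the term equals
 \[
   \ep_i\ep_j\,|\bb_i\wedge\bb_j|\int_0^\pi\!\!\int_0^\pi
   f\Bigl(s\ep_i\bb_i+t\ep_j\bb_j+\sum_{k\neq i,j}\alpha_k(x)\,\bb_k\Bigr)
   \,ds\,dt\,.
 \]
 Fix $(s,t)$ and let $\delta\to0^+$.
 Then $x\to x_{ij}$ by~\eqref{Eq:cot}.
 For $k\neq i,j$, the angle $\alpha_k(x)$ tends to $0$ or to $\pm\pi$, according
 as the nonzero number $\langle\bb_k,x_{ij}\rangle+r_k$ is positive or negative.
 So the inner sum tends to $p_{ij}$ modulo $2\pi\Z^2$.
 By bounded convergence, the term tends to $\ep_i\ep_jP_{ij}^{\ep_i,\ep_j}(f)$.
\end{proof}

\section{Covering the torus by the coamoeba and the zonotope}\label{S:cover}

Both of our chains arise from purely imaginary parameters.
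When $c_k=\ii\,\eta_k$, the derivative of $F_c$ is the symmetric matrix
\begin{equation}\label{Eq:DF}
  DF_c(x)\ =\ -\sum_k\frac{\eta_k}{\langle\bb_k,x\rangle^2+\eta_k^2}\;
    \bb_k\bb_k^{T}\,.
\end{equation}

\begin{lemma}\label{L:zonotope}
 If $c=\pm\ii\,(1,\dotsc,1)$, then $I_c(f)=\int_{\T^2}\mu_Z f$.
\end{lemma}

\begin{proof}
 It suffices to show that $F_c$ is an orientation-preserving diffeomorphism onto
 the interior of $Z_B$.
 Negating $c$ negates $F_c$, and $-Z_B=Z_B$, so we take the plus sign.
 Then $\alpha_k=\arccot\langle\bb_k,x\rangle\in(0,\pi)$, so $F_c$ maps into
 $Z_B$.
 It is the gradient of $G(x):=\sum_k g(\langle\bb_k,x\rangle)$, where
 $g'=\arccot$.
 The Hessian~\eqref{Eq:DF} of $G$ is negative definite, so $F_c$ is injective
 and has positive Jacobian.
 Finally, as $\|x\|\to\infty$,
 \[
   G(x)\ =\ \sum_k\min\{0,\pi\langle\bb_k,x\rangle\}+o(\|x\|)
   \ =\ \min_{w\in Z_B}\langle w,x\rangle+o(\|x\|)\,.
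 \]
 If $\theta$ is interior to $Z_B$, then $G(x)-\langle\theta,x\rangle$ tends to
 $-\infty$, and at its maximum $F_c(x)=\theta$.
\end{proof}

\begin{lemma}\label{L:coamoeba}
 The multiplicity $\mu_\calA$ is well defined.
 If $y\in\R^2$ is orthogonal to no $\bb_k$ and $c_k=\ii\,\langle\bb_k,y\rangle$,
 then $I_c(f)=-\int_{\T^2}\mu_\calA f$.
\end{lemma}

\begin{proof}
 We have $F_c(x)=\psi[x+\ii\,y]$.
 If $[z]\in\P^1$ is not real, then $\lambda\mapsto\Imag(\lambda z)$ is a real
 linear isomorphism $\C\to\R^2$, so exactly one representative of $[z]$ has
 imaginary part $y$.
 Hence $x\mapsto[x+\ii\,y]$ is a diffeomorphism
 $\R^2\smallsetminus\R y\to\P^1\smallsetminus\R\P^1$.
 As $\psi$ sends real points into $\Gamma$, this identifies $F_c$ with $\psi$
 over $\T^2\smallsetminus\Gamma$.

 Let $q$ be the quadratic form with matrix $DF_c(x)$.
 By~\eqref{Eq:DF} with $\eta_k=\langle\bb_k,y\rangle$,
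 \[
   q(x)+q(y)\ =\ -\sum_k\langle\bb_k,y\rangle\ =\ 0\,.
 \]
 Since $y\neq0$, the form $q$ is not definite, and so $\det DF_c(x)\leq0$.
 Over each region $F_c$ is proper, by Lemma~\ref{L:proper}, and we have just
 seen that every preimage of a regular value counts with sign $-1$.
 Both claims follow from the degree formula.
\end{proof}

The proof also shows that $\overline{\calA_B}$ is the pushforward under $\psi$
of the two half planes of $\P^1\smallsetminus\R\P^1$, oriented by
$-dx_1\wedge dx_2$.
Complex conjugation acts as $x\mapsto-x$ and preserves this orientation, which
is therefore the complex one on exactly one half plane.
This is the form in which the chain is used in~\cite{PS13}.

For a vector $\bv\in\R^2$ parallel to no $\bb_k$, set
\[
  d_{B,\bv}\ :=\ \sum_{i<j,\ \bv\in\cone(\bb_i,\bb_j)}|\bb_i\wedge\bb_j|\,.
\]

\begin{lemma}\label{L:count}
 Let $\ep_k$ be the sign of $\bv\wedge\bb_k$.
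 Then $2d_{B,\bv}=\sum_{\ep_i<0<\ep_j}|\bb_i\wedge\bb_j|$.
\end{lemma}

\begin{proof}
 Cramer's rule reads
 $(\bb_i\wedge\bb_j)\,\bv=(\bv\wedge\bb_j)\,\bb_i-(\bv\wedge\bb_i)\,\bb_j$.
 If a pair is labeled so that $\bb_i\wedge\bb_j>0$, its cone therefore contains
 $\bv$ exactly when $\ep_i<0<\ep_j$.
 So $d_{B,\bv}$ is the sum of the positive terms of
 \[
   \sum_{\ep_i<0<\ep_j}\bb_i\wedge\bb_j\ =\
   \Bigl(\sum_{\ep_i<0}\bb_i\Bigr)\wedge\Bigl(\sum_{\ep_j>0}\bb_j\Bigr)\,.
 \]
 The two vectors on the right are opposite, so this sum vanishes, and its
 negative terms add up to $-d_{B,\bv}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 Take $\bv$ and $\ep_k$ as in Lemma~\ref{L:count}, and let $y$ be the vector
 with $\langle\bb,y\rangle=\bv\wedge\bb$ for all $\bb$.
 Apply Theorem~\ref{T:tiles} to the two parameters of Lemma~\ref{L:zonotope},
 and to the parameters of Lemma~\ref{L:coamoeba} for $y$ and for $-y$.
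 This gives
 \begin{align*}
   2\int_{\T^2}\mu_Z f\ &=\
     \sum_{i<j}\bigl(P_{ij}^{+,+}(f)+P_{ij}^{-,-}(f)\bigr)\,,\\
   2\int_{\T^2}\mu_\calA f\ &=\ -\sum_{i<j}\ep_i\ep_j
     \bigl(P_{ij}^{\ep_i,\ep_j}(f)+P_{ij}^{-\ep_i,-\ep_j}(f)\bigr)\,.
 \end{align*}
 Add these equations.
 If $\ep_i=\ep_j$, the terms of the pair $i<j$ cancel.
 If $\ep_i\neq\ep_j$, they are the four terms of~\eqref{Eq:four}.
 By Lemma~\ref{L:count},
 \[
   2\int_{\T^2}(\mu_\calA+\mu_Z)f\ =\
   \sum_{\ep_i<0<\ep_j}|\bb_i\wedge\bb_j|\int_{\T^2}f\ =\
   2d_{B,\bv}\int_{\T^2}f\,.
 \]
 Hence $\mu_\calA+\mu_Z=d_{B,\bv}$ on every region.
 In particular, $d_B:=d_{B,\bv}$ does not depend on $\bv$, and
 $\overline{\calA_B}+Z_B=d_B[\T^2]$ as chains.
\end{proof}

\begin{remark}
 The equality $d_B=n!\vol(A)$ for a Gale dual pair is standard
 (see~\cite{DS02}), and we recall the reason.
 Place $A=\{\ba_k\}$ in $\{1\}\times\Z^n$.
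 Gale duality means that the maps $m\mapsto(\langle\bb_k,m\rangle)_k$ and
 $\be_k\mapsto\ba_k$ form an exact sequence
 $0\to\Z^2\to\Z^{N+1}\to\Z^{n+1}\to0$.
 Choose heights $w_k$ with $\sum_k w_k\bb_k=\bv$, and consider the regular
 subdivision of $A$ that they induce.
 Subtracting affine functions from $w$ yields exactly the vectors $w'$ with
 $\sum_k w'_k\bb_k=\bv$, and the cells are the zero sets of the nonnegative
 $w'$.
 Each $w'$ has at least two nonzero entries, by the choice of $\bv$.
 So the maximal cells are the simplices $A\smallsetminus\{\ba_i,\ba_j\}$ with
 $\bv\in\cone(\bb_i,\bb_j)$.
 Such a simplex has normalized volume $|\bb_i\wedge\bb_j|$, as both numbers are
 the index in $\Z^{N+1}$ of the subgroup generated by $\Z^2$ and the $\be_k$
 with $k\neq i,j$.
\end{remark}

\begin{example}
 The configuration $B=\{(1,0),(0,1),(-2,-2),(1,1)\}$ serves in~\cite[\S3]{PS13}
 to illustrate the difficulties caused by parallel vectors.
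 For $\bv=(1,-1)$ the signs are $(+,+,-,+)$.
 The pairs $\{1,2\}$, $\{1,4\}$, and $\{2,4\}$ cancel, and the parallel pair
 $\{3,4\}$ has no parallelograms.
 The pairs $\{1,3\}$ and $\{2,3\}$ each cover the torus twice.
 Halving the total gives $\overline{\calA_B}+Z_B=2[\T^2]$.
\end{example}

\section{The cycle of a real line}\label{S:line}

The class computed in~\cite[\S2]{PS13} can also be found without case analysis,
by running the area computation of~\cite[\S3]{NP10} with exterior products in
place of determinants.

Let a line $\ell\subset\P^N$ be parametrized by nonzero real affine functions
$b_1,\dotsc,b_N$ and $b_{N+1}=1$, and let $s_i$ be the sign of $b_i$ near
$-\infty$.
Index them so that their zeroes weakly increase, constants having their zero at
$\infty$.
Indices with a common zero form a {\sl block}, and we require those of equal
sign within a block to be consecutive.
In $\R^N$ put $\be_{N+1}:=-(\be_1+\dotsb+\be_N)$ and
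$p:=\pi\sum_{s_i=-1}\be_i$.
Let $\sigma_j$ be the first sign in the $j$th block, and, summing over that
block, set
\[
  \bbf_j:=\sum\be_i\,,\qquad
  \bg_j:=\sum_{s_i=\sigma_j}\be_i\,,\qquad
  \bh_j:=\sum s_i\be_i=\sigma_j(2\bg_j-\bbf_j)\,.
\]

Along the real axis the argument of $b_i$ is constant, except that it drops by
$\pi$ as one passes above its zero from left to right.
So the image of the upper half plane in $\T^N$ lifts to a membrane in $\R^N$
bounded by the closed polygon that starts at $p$ and has steps
$-\pi\bbf_1,-\pi\bbf_2,\dotsc$.
For the lower half plane the steps are $\pi\bbf_1,\pi\bbf_2,\dotsc$.
The chain $\overline{\calA(\ell)}$ is the sum of the two membranes, oriented by
these polygons.

The path from $p$ with steps $2\pi\sigma_j\bg_j,\,-\pi\sigma_j\bbf_j$ for
$j=1,2,\dotsc$ ends at $p+\pi\sum_j\bh_j=-p$.
Followed by its negative, it forms a closed polygon $Q$.
The chain $Z(\ell)$ is the image in $\T^N$ of the cone over $Q$ from the origin,
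oriented so that its boundary is $Q$ reversed.

\begin{proposition}[Passare and Sottile]
 The chain $\overline{\calA(\ell)}+Z(\ell)$ is a cycle.
 Its class in $H_2(\T^N,\Z)=\wedge^2\Z^N$ is the sum of $\be_i\wedge\be_k$ over
 all $i<k\leq N$ with $(s_i,s_k)=(1,-1)$.
\end{proposition}

\begin{proof}
 Every vertex of $Q$ equals its negative in $\T^N$.
 So the steps $\pm2\pi\bg_j$ of $Q$ trace one circle in opposite directions,
 while its steps $\pm\pi\bbf_j$ trace the $j$th edges of the two membranes.
 Hence the sum is a cycle.

 Its class is determined by the integrals of constant $2$-forms.
 If a chain in $\R^N$ is bounded by a polygon with steps $u_1,u_2,\dotsc$, then
 by Stokes's theorem the integral of such a form is its value on
 $\frac12\sum_{a<b}u_a\wedge u_b$.
 For $Q$ this bivector is the sum of $u_a\wedge u_b$ over the pairs $a<b$ in its
 first half.
 Adding the contributions of the three polygons and dividing by $(2\pi)^2$, we
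 obtain the class
 \[
   \frac14\sum_{j<j'}(\bbf_j\wedge\bbf_{j'}-\bh_j\wedge\bh_{j'})
   \ +\ \frac12\sum_j\bg_j\wedge\bbf_j
   \ =\ \frac12\sum_{i<k,\ s_i\neq s_k}\be_i\wedge\be_k\,.
 \]
 Since $(\sum_{s_i=1}\be_i)\wedge(\sum_{s_k=-1}\be_k)=0$, the terms on the right
 with signs $(1,-1)$ have the same sum as those with signs $(-1,1)$.
 The former have $k\leq N$, because $s_{N+1}=1$.
\end{proof}

\end{document}
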